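\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cat}{\mathcal C}
\newcommand{\N}{\mathsf N}
\newcommand{\FF}{\mathsf F}
\newcommand{\md}{\mathsf d}
\newcommand{\mt}{\mathsf t}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bt}{\mathbf t}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title[Non-semisimple invariants and WRT invariants]{When do non-semisimple quantum invariants determine the WRT invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Costantino--Geer--Patureau-Mirand invariants of a closed $3$-manifold determine its $SO(3)$ Witten--Reshetikhin--Turaev invariants if the first Betti number is at most one, and that this bound is sharp. For every larger Betti number we construct infinitely many aspherical manifolds whose non-semisimple invariants agree at all levels and for all cohomology classes, while their WRT invariants are pairwise different. We also construct infinitely many non-split links with the same ADO invariants of all orders and with pairwise different Jones polynomials.
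\end{abstract}
\maketitle

\section*{Introduction}
Costantino, Geer and Patureau-Mirand \cite{CGP1} constructed invariants of closed oriented $3$-manifolds from the modules of quantum $sl_2$ that are discarded in the definition of the Witten--Reshetikhin--Turaev (WRT) invariants. Here we find the values of the first Betti number $b_1$ for which their invariants determine the WRT invariants.

Let $r\geq 2$ be an integer not divisible by $4$, and let $q=\exp(\pi\sqrt{-1}/r)$. A class $\omega\in H^1(M;\C/2\Z)$ is called integral if it takes values in $\Z/2\Z$. The CGP invariants of $M$ are numbers $\N_r(M,\omega)$ for non-integral $\omega$ and $\N_r^0(M,\omega)$ for integral $\omega$. We call two manifolds \emph{CGP-equivalent} if some isomorphism of their first homology groups matches these numbers for all $r$ and all $\omega$. For odd $r$, let $\tau_r(M)$ be the $SO(3)$ WRT invariant.

\begin{theorem*}[Theorems \ref{th:one} and \ref{th:two}]
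\leavevmode
\begin{enumerate}
\item CGP-equivalent manifolds with $b_1\leq1$ have the same $\tau_r$ for all odd $r\geq3$. If $b_1(M)=1$ and $\omega_0$ generates $H^1(M;\Z)$, then
\begin{equation}
|\Tor H_1(M)|\;\tau_r(M)=\lim_{\varepsilon\to0}\;
\frac{(q^{r\varepsilon}-q^{-r\varepsilon})^2}{2r^2(q-q^{-1})^2}\,\N_r(M,\varepsilon\omega_0).
\label{eq:residue}
\end{equation}
\item For every $n\geq2$ there are mutually CGP-equivalent aspherical manifolds $M_t$ $(t\in\Z)$ with $H_1(M_t)=\Z^n$ such that, for every prime $r\equiv1\pmod 6$,
$$
\tau_r(M_t)=\tau_r(M_{t'})\quad\Longleftrightarrow\quad t\equiv t'\pmod r .
$$
\end{enumerate}
\end{theorem*}

\begin{remark}
All CGP invariants vanish on a connected sum of two manifolds with $b_1>0$, by the results of \cite{CGP1}, \cite{CGP2}. The content of (2) is that the manifolds are irreducible and that one family works for all $r$ and $\omega$ at once. Our examples contain essential tori, and we do not decide the question within the class of hyperbolic manifolds.
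\end{remark}

The relation between the two theories was raised as an open question in \cite{CGP1}, where it is also shown that $\N_r$ separates some manifolds with equal WRT invariants. In \cite{CGP2} it is conjectured that $\N_r^0$ is $|H_1|$ times the WRT invariant. For odd $r$ and a rational homology sphere $Y$, the formula
\begin{equation}
\N_r^0(Y,0)=|H_1(Y)|\;\tau_r(Y)
\label{eq:QHS}
\end{equation}
follows from \cite[Theorem 1.4]{DGP} and \cite[Theorem 1]{CKS}; see \cite[Sect.~6.1]{CGuP}. This settles the case $b_1=0$. When $b_1>0$ the invariant $\N_r^0$ is zero \cite{CGP2}, so the WRT invariant has to be sought in $\N_r$. Beliakova and Hikami \cite{BH} found it there for $0$-surgeries on double twist knots and on two-strand torus knots. Formula \eqref{eq:residue} does this for every manifold with $b_1=1$, and (2) shows that no such formula exists for any larger Betti number.

The corresponding link invariants are those of Akutsu, Deguchi and Ohtsuki (ADO) \cite{ADO}. For knots, the ADO invariants of all orders and the colored Jones polynomials determine each other \cite{CGP2}, \cite{W}. For links this fails, even if split links, whose ADO invariants vanish, are excluded.

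\begin{theorem*}[Theorem \ref{th:links}]
There are infinitely many non-split four-component links with pairwise different Jones polynomials whose ADO invariants agree for all $r\geq2$ and all colors.
\end{theorem*}

The same links are not separated by the analogous invariants of any simple Lie algebra at odd roots of unity (Proposition \ref{prop:rank}).

Both negative results rest on the fact that two projectively colored belts around a strand annihilate every non-semisimple block. Special cases of this are known. Open Hopf links act nilpotently on such blocks \cite{FGST}, \cite{CGP3}, and van der Veen \cite{V} observed the effect of a second belt on the Kashaev invariant of Whitehead chains. We use arbitrary tangles as belts and conclude that certain framings enter the invariants only through their sum.

Sections 1 and 2 collect what we need about the two kinds of invariants. Section 3 proves \eqref{eq:residue}. Section 4 constructs the manifolds $M_t$, and Section 5 treats links.

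\section{WRT invariant}
\subsection{Notations}
All $3$-manifolds are connected and oriented, and links are framed and oriented. For $x\in\C$ we put
$$
q^x=e^{\pi\sqrt{-1}\,x/r},\qquad \{x\}=q^x-q^{-x},\qquad [x]=\frac{\{x\}}{\{1\}},
$$
and we let $I$ be the set of the $r$ integers $1-r,\,3-r,\dots,\,r-1$. For a surgery link, $p$ and $s$ denote the numbers of positive and negative eigenvalues of the linking matrix. The meridian of a component $C$ is written $\mu(C)$.

\subsection{The $SO(3)$ invariant}\label{ss:so3}
Let $r\geq3$ be odd, and let $\Lambda$ be the set of odd integers from $1$ to $r-2$. Let $J_{a_1,\dots,a_m}(L)$ be the colored Jones invariant of $L$ for the representations of dimensions $a_i\in\Lambda$. It equals $[a]$ on the $0$-framed unknot and obeys the following rules.
\begin{itemize}
\item Raising the framing of a component of color $a$ by one multiplies it by $q^{(a^2-1)/2}$.
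\item Adding a $0$-framed meridian of color $a$ to a component of color $b$ multiplies it by $[ab]/[b]$.
\item Tying a $0$-framed knot $K$ into a component of color $a$ multiplies it by $J_a(K)/[a]$.
\end{itemize}
If $M$ is obtained by surgery on $L$, then
\begin{equation}
\tau_r(M)=\delta_+^{-p}\,\delta_-^{-s}\sum_{a_1,\dots,a_m\in\Lambda}[a_1]\cdots[a_m]\,J_{a_1,\dots,a_m}(L),
\label{eq:tau}
\end{equation}
where $\delta_\pm=\sum_{a\in\Lambda}[a]^2q^{\pm(a^2-1)/2}\neq0$. This is the invariant of \cite{RT}, \cite{KM}, normalized as in \cite{CGP2}.

\subsection{Habiro's expansion}
For a $0$-framed knot $K$, Habiro \cite{H} proved that there are Laurent polynomials $c_k(K)\in\Z[q^{\pm2}]$ in an indeterminate $q$, independent of $a$, such that
\begin{equation}
J_a(K)=[a]\sum_{k\geq0}c_k(K)\prod_{i=1}^k\big(q^{2a}+q^{-2a}-q^{2i}-q^{-2i}\big).
\label{eq:habiro}
\end{equation}
In terms of these coefficients, the Melvin--Morton--Rozansky theorem \cite{BG} reads
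\begin{equation}
\sum_{k\geq0}c_k(K)|_{q=1}\,z^{2k}=\frac1{\nabla_K(z)}\quad\text{in }\Z[[z]],
\label{eq:MMR}
\end{equation}
where $\nabla_K$ is the Conway polynomial.

\section{Non-semisimple invariants}
The facts in this section are taken from \cite{GPT}, \cite{CGP1}, \cite{CGP2}, \cite{CGP3}.

\subsection{Weight modules}
Let $r\geq2$ be arbitrary. A weight module over the unrolled quantum group of $sl_2$ is a finite-dimensional vector space with operators $E$, $F$, $H$ such that $H$ is diagonalizable and
$$
HE-EH=2E,\quad HF-FH=-2F,\quad EF-FE=[H],\quad E^r=F^r=0.
$$
These modules form an abelian ribbon category $\cat$. Its $R$-matrix is $q^{H\otimes H/2}$ times a polynomial in $E\otimes F$, and its pivotal element is $q^{(1-r)H}$. We write $\theta$ for the twist. A module has \emph{degree} $g\in\C/2\Z$ if all its weights are congruent to $g$. Projective modules are injective and form a tensor ideal.

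For $\alpha\in\C$, let $V_\alpha$ be the $r$-dimensional module with highest weight $\alpha+r-1$. The twist acts on it by
$$
\theta_\alpha=q^{(\alpha^2-(r-1)^2)/2}.
$$
The simple projective modules are exactly the $V_\alpha$ with $\alpha\in(\C\setminus\Z)\cup r\Z$. They are called \emph{typical}. For typical $V_\alpha$, $V_\beta$ with $\alpha+\beta\notin\Z$ we have
\begin{equation}
V_\alpha\otimes V_\beta\cong\bigoplus_{l\in I}V_{\alpha+\beta+l}.
\label{eq:fusion}
\end{equation}
Also $V_{\alpha+2r}\cong V_\alpha\otimes\sigma$, where $\sigma$ is the one-dimensional module of weight $2r$. The quantum dimension and the twist of $\sigma$ are $1$, and its double braiding with a module of degree $g$ is the scalar $q^{2rg}$.

\subsection{ADO invariant}
There is a modified trace $\mt_X:\End(X)\to\C$ on projective modules $X$. For typical $V_\alpha$ it satisfies
$$
\mt_{V_\alpha}(\mathrm{id})=\md(\alpha)=(-1)^{r-1}\,\frac{r\{\alpha\}}{\{r\alpha\}}.
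$$
Let $\FF$ be the Reshetikhin--Turaev functor of $\cat$. If a colored ribbon graph $G$ is the closure of a graph $T$ with $\FF(T)\in\End(X)$ and $X$ projective, then
$$
\FF'(G)=\mt_X(\FF(T))
$$
does not depend on the choice of $T$. For links with typical colors this is the ADO invariant. If one component has a fixed typical color, then $\FF'$ is an entire function of the colors $V_\alpha$ of the other components. Adding a positive $0$-framed meridian of color $V_\beta$ to a component of typical color $V_\alpha$ multiplies $\FF'$ by
\begin{equation}
(-1)^{r-1}\,r\,q^{\alpha\beta}/\md(\alpha).
\label{eq:hopf}
\end{equation}

\subsection{CGP invariants}\label{ss:cgp}
Let $r\notin4\Z$. Consider a closed manifold $M$, a colored link $T\subset M$, and a class $\omega\in H^1(M\setminus T;\C/2\Z)$ whose value on each meridian of $T$ is the degree of the corresponding color. The degree of a component of a surgery link $L$ for $M$ is the value of $\omega$ on its meridian. The presentation is \emph{computable} if all components of $L$ have non-integral degree; when $L$ is empty, $T$ is required to have a typical color. In this case we color each component of $L$ of degree $\alpha$ by
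$$
\Omega_\alpha=\sum_{k\in I}\md(\alpha+k)V_{\alpha+k}
$$
and put
\begin{equation}
\N_r(M,T,\omega)=\Delta_+^{-p}\,\Delta_-^{-s}\;\FF'(L\cup T).
\label{eq:N}
\end{equation}
Here $\Delta_\pm$ are non-zero constants, with $\Delta_+=r\{1\}\delta_+$ for odd $r$. The number \eqref{eq:N} depends only on the triple $(M,T,\omega)$. Sliding a strand of degree $g$ over a component of $L$ changes the degree of that component by $\pm g$, and we use this to produce computable presentations.

If $T$ is empty, every non-integral class has a computable presentation \cite[Theorem 1.1]{CGP1}. The same link is computable for all nearby classes. Hence $\N_r(M,\omega)$ is continuous on the set of non-integral classes.

For integral $\omega$, let $u_\gamma$ be a $0$-framed unknot in a ball in $M$, colored by a typical module $V_\gamma$, and extend $\omega$ to its complement accordingly. Then
\begin{equation}
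\N_r^0(M,\omega)=\N_r(M,u_\gamma,\omega)/\md(\gamma),
\label{eq:N0}
\end{equation}
independently of $\gamma$. This number is zero if $b_1(M)>0$ \cite{CGP2}.

\section{First Betti number one}
\subsection{Reduction to a rational homology sphere}
In this section $r\geq3$ is odd. Thus $I$ consists of even integers and $V_\alpha$ has degree $\alpha$.

Let $b_1(M)=1$. After handle slides, $M$ is given by surgery on a link $L\cup K$, where $K$ is a $0$-framed knot having linking number zero with every component of $L$, and the linking matrix of $L$ has determinant $\pm|\Tor H_1(M)|$. We orient $K$ so that $\omega_0(\mu(K))=1$. Let $M'$ be the manifold obtained by changing the framing of $K$ to $r$. It is a rational homology sphere with $|H_1(M')|=r\,|\Tor H_1(M)|$.

\begin{proposition}\label{prop:limit}
We have
$$
\lim_{\varepsilon\to0}\{r\varepsilon\}^2\,\N_r(M,\varepsilon\omega_0)=2\{1\}\,\Delta_+\,\N_r^0(M',0).
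$$
\end{proposition}

The proof, given in Sect.~\ref{ss:proof}, adapts the treatment of surgeries on knots in $S^3$ in \cite{CGP2}.

\subsection{Dependence on the color}
Let $Y$ be the result of surgery on $L$. For a colored link $T$ in a tubular neighborhood of $K$, we write $\N_r(Y,T)$ for the invariant with the class that vanishes on the meridians of $L$. This class exists because $T$ does not link $L$ algebraically. A subscript $\alpha$ on a knot indicates the color $V_\alpha$.

\begin{lemma}\label{lem:a}
There is an entire function $a$ of period $2r$ such that $\N_r(Y,K_\alpha)=\md(\alpha)\,a(\alpha)$ for all $\alpha\notin\Z$.
\end{lemma}

\begin{proof}
Fix $\beta\notin\Z$, let $m$ be a positive $0$-framed meridian of $K$, and put
$$
a(\alpha)=\N_r(Y,K_\alpha\cup m_\beta)\big/\big(r\,q^{\alpha\beta}\big).
$$
Sliding $m$ once over each component of $L$ gives a computable presentation in which the colors of $L$ do not depend on $\alpha$. Hence $a$ is entire. Replacing $\alpha$ by $\alpha+2r$ amounts to adding a parallel copy of $K$ colored by $\sigma$. This copy has linking number one with $m$ and zero with all other components, so it contributes $q^{2r\beta}$. Hence $a(\alpha+2r)=a(\alpha)$.

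If $\alpha\notin\Z$, we obtain another computable presentation by sliding $K$, instead of $m$, over the components of $L$. There $m$ is still a meridian of $K$, and \eqref{eq:hopf} gives the stated formula.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}\label{ss:proof}
For $\varepsilon\notin\Z$, sliding $K$ over the components of $L$ gives a computable presentation of $(M,\varepsilon\omega_0)$. Expanding the color $\Omega_\varepsilon$ of $K$, we get
$$
\N_r(M,\varepsilon\omega_0)=\sum_{k\in I}\md(\varepsilon+k)^2\,a(\varepsilon+k),
$$
and therefore
\begin{equation}
\lim_{\varepsilon\to0}\{r\varepsilon\}^2\,\N_r(M,\varepsilon\omega_0)=r^2\sum_{x\in I}\{x\}^2a(x).
\label{eq:left}
\end{equation}

Now give $K$ the framing $r$, and let $\gamma\notin\Z$. Slide $u_\gamma\subset M'$ over $K$. It becomes a framed parallel $K'$ of $K$, and $K$ acquires degree $-\gamma$. Sliding $K'$ over the components of $L$ makes the presentation computable, so \eqref{eq:N0} gives
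\begin{equation}
\Delta_+\,\md(\gamma)\,\N_r^0(M',0)=\sum_{k\in I}\md(k-\gamma)\,h(k-\gamma),
\label{eq:slide}
\end{equation}
where $h(\alpha)=\N_r(Y,K_\alpha\cup K'_\gamma)$. The same presentation shows that $h$ is entire.

For generic $\alpha$ we can also compute $h(\alpha)$ by sliding $K$ and $K'$ together over $L$. Then \eqref{eq:fusion} and Lemma \ref{lem:a} give
$$
h(\alpha)=\sum_{l\in I}\phi(\alpha+\gamma+l),\qquad\text{where}\quad \phi(x)=\md(x)\,\theta_x^{\,r}\,a(x).
$$
So for every even integer $k$ the number
$$
h_k=h(k-\gamma)=\lim_{\varepsilon\to0}\sum_{l\in I}\phi(\varepsilon+k+l)
$$
is independent of $\gamma$, and \eqref{eq:slide} becomes
$$
\Delta_+\,\N_r^0(M',0)\,\{\gamma\}=\sum_{k\in I}\{\gamma-k\}\,h_k .
$$
Comparing the coefficients of $q^{\gamma}$ and $q^{-\gamma}$, we obtain
\begin{equation}
\Delta_+\,\N_r^0(M',0)=\sum_{k\in I}q^{-k}h_k=\sum_{k\in I}q^{k}h_k.
\label{eq:coeff}
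\end{equation}

We have $\phi(x+2r)=e^{2\pi\sqrt{-1}\,rx}\phi(x)$, and $\theta_x^{\,r}=1$ when $x$ is an even integer. With $x=k+1-r$ it follows that
$$
h_{k+2}-h_k=\lim_{\varepsilon\to0}\big(e^{2\pi\sqrt{-1}\,r\varepsilon}-1\big)\,\phi(x+\varepsilon)=r^2\{x\}\,a(x).
$$
Here $\{x\}=-\{k+1\}$, and $x$ runs over the even residues modulo $2r$ as $k$ runs over $I$. We sum by parts. There are no boundary terms since $\{\pm r\}=0$, so
$$
\begin{aligned}
r^2\sum_{x\in I}\{x\}^2a(x)
&=-\sum_{k\in I}\{k+1\}(h_{k+2}-h_k)\\
&=\sum_{k\in I}\big(\{k+1\}-\{k-1\}\big)h_k
=\{1\}\sum_{k\in I}(q^k+q^{-k})\,h_k .
\end{aligned}
$$
Together with \eqref{eq:left} and \eqref{eq:coeff}, this proves the proposition. \qed

\subsection{Recovering the WRT invariant}
\begin{theorem}\label{th:one}
Formula \eqref{eq:residue} holds for every closed $M$ with $b_1(M)=1$ and every odd $r\geq3$. Consequently CGP-equivalent manifolds with $b_1\leq1$ have the same invariants $\tau_r$.
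\end{theorem}

\begin{proof}
For odd $b$ we have $q^{r(b^2-1)/2}=1$. So the sums in \eqref{eq:tau} for $M$ and $M'$ are equal, and $\tau_r(M)=\delta_+\tau_r(M')$. By \eqref{eq:QHS} and $\Delta_+=r\{1\}\delta_+$, the right side in Proposition \ref{prop:limit} equals
$$
2r^2\{1\}^2\,|\Tor H_1(M)|\,\tau_r(M).
$$
This is \eqref{eq:residue}. The last assertion follows from \eqref{eq:QHS} if $b_1=0$ and from \eqref{eq:residue} if $b_1=1$.
\end{proof}

\section{Larger first Betti number}
\subsection{Belts}
In this subsection and the next, $r\geq2$ is arbitrary.

\begin{definition}
A \emph{belt} is a framed $(1,1)$-tangle whose open strand is uncolored and whose closed components are colored, at least one of them by a typical module.
\end{definition}

Coloring the open strand of a belt by $X$ gives an endomorphism $z(X)$, natural in $X$.

\begin{lemma}\label{lem:belt}
Let $z$ come from a belt.
\begin{enumerate}
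\item If $S$ is simple and not projective, then $z(S)=0$.
\item If $X$ is projective and $f\in\End(X)$ is nilpotent, then $\mt_X(z(X)f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the diagram at a height that meets a closed component of typical color. This factors $z(S)$ through a projective module. If $z(S)$ were non-zero, it would be invertible, and $S$ would be a direct summand of that module.

(2) The number $\mt_X(z(X)f)$ is the value of $\FF'$ on the closure of the belt with a coupon $f$. Compute it instead by opening a component of typical color. On given weight modules, the $R$-matrix and its inverse are finite sums of tensor products of polynomials in $E$, $F$, $H$, and the pivotal element is a polynomial in $H$. Collecting these operators along the closed strand of color $X$, we get $\tr(uf)$, where $\tr$ is the ordinary trace on $X$ and $u$ is a polynomial in $E$, $F$, $H$. The module map $f$ commutes with $u$. Hence $uf$ is nilpotent and has trace zero.
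\end{proof}

Since typical modules are projective and injective, every module splits as $X=X'\oplus X''$, where $X'$ is a sum of typical modules and $X''$ has no typical composition factor. Every endomorphism of $X$ preserves the two summands.

\begin{proposition}\label{prop:belts}
Let $z_1$, $z_2$ come from belts, let $X$ be projective, and let $g\in\End(X)$. Then
\begin{equation}
\mt_X\big(z_1(X)z_2(X)\,g\big)=\mt_{X'}\big(z_1(X')z_2(X')\,g|_{X'}\big).
\label{eq:belts}
\end{equation}
If $X$ has degree zero, then replacing $g$ by $\theta_X\, g$ multiplies this number by $\theta_0=q^{-(r-1)^2/2}$.
\end{proposition}

\begin{proof}
By naturality and Lemma \ref{lem:belt}(1), $z_2(X'')$ preserves a composition series of $X''$ and vanishes on its factors. So it is nilpotent. It commutes with $g|_{X''}$, again by naturality, and their product is nilpotent too. By Lemma \ref{lem:belt}(2) for $z_1$, the summand $X''$ contributes zero. This proves \eqref{eq:belts}.

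If $r$ is even, no typical module has degree zero, so $X'=0$. If $r$ is odd, the typical modules of degree zero are the $V_{2mr}$ with $m\in\Z$, and $\theta_{2mr}=q^{2m^2r^2}\theta_0=\theta_0$. In both cases the twist acts on $X'$ by $\theta_0$.
\end{proof}

\subsection{Satellites of a chain}
Fix $n\geq2$ and knots $K_1,\dots,K_n$. Let $C_1\cup\dots\cup C_n$ be an open chain of unknots, that is, a connected sum of $n-1$ positive Hopf links $C_i\cup C_{i+1}$. Let $B_i$ be a positive $0$-framed meridian of $C_i$ into which a small copy of $K_i$ has been tied. For $\bt=(t_1,\dots,t_n)\in\Z^n$, let $\Gamma(\bt)$ be the link formed by all $C_i$ and $B_i$, where $C_i$ has framing $t_i$.

A \emph{balanced pattern} is a framed link in the solid torus which is the closure of a tangle $T$ with typical colors and at least one open strand, such that $\FF(T)$ is an endomorphism of a module $X$ of degree zero. The module $X$ is then projective.

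\begin{proposition}\label{prop:chain}
Fix typical colors for the $B_i$ and balanced patterns $P_1,\dots,P_n$. Let $\Gamma_P(\bt)$ be obtained from $\Gamma(\bt)$ by inserting $P_i$ along the framed knot $C_i$ for every $i$. Then
$$
\FF'(\Gamma_P(\bt))=\theta_0^{\,t_1+\dots+t_n}\;\FF'(\Gamma_P(\mathbf 0)).
$$
\end{proposition}

\begin{proof}
Cut $\Gamma(\bt)$ open at a point of $C_i$. Since $\Gamma(\bt)$ is a connected sum along $C_i$, the resulting tangle is a composition of $t_i$ twists, a tangle containing $B_i$, a tangle containing all components of index less than $i$, and a tangle containing all components of index greater than $i$. Insert the patterns $P_j$ for $j\neq i$. The tangle containing $B_i$ is a belt. As $n\geq2$, at least one of the last two tangles is also a belt. Hence
$$
\FF'(\Gamma_P(\bt))=\mt_{X_i}\big(z_1(X_i)z_2(X_i)\,\theta_{X_i}^{\,t_i}\,g\big),
$$
where $X_i$ is the module of $P_i$, and $z_1$, $z_2$, $g$ do not depend on $t_i$. By Proposition \ref{prop:belts}, we may replace $t_i$ by $0$ at the cost of a factor $\theta_0^{\,t_i}$. We do this for each $i$ in turn.
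\end{proof}

\subsection{The manifolds and their CGP invariants}
Add to each $C_i$ a second positive $0$-framed meridian $A_i$, again with a small copy of $K_i$ tied into it. Let $M(\bt)$ be the result of surgery on $\Gamma(\bt)\cup A_1\cup\dots\cup A_n$.

In $H_1(M(\bt))$, the surgeries on $A_i$ and $B_i$ give the relation $\mu(C_i)=0$. The surgery on $C_i$ then gives $\mu(A_i)+\mu(B_i)=0$. So the $\mu(B_i)$ form a basis of $H_1(M(\bt))\cong\Z^n$, and we use this basis to identify the groups for different $\bt$. The linking matrix has size $3n$ and rank $2n$, and it vanishes on the span of the $2n$ components $A_i$, $B_i$. Hence $p=s=n$ for every $\bt$.

\begin{lemma}\label{lem:aspherical}
If all $K_i$ are non-trivial, then $M(\bt)$ is irreducible and aspherical.
\end{lemma}

\begin{proof}
First take the $A_i$ and $B_i$ unknotted. The exterior of the link is then a union along tori of products of a planar surface with a circle, one for each $C_i$, with fiber $\mu(C_i)$. The $i$-th piece has one boundary torus for each of $A_i$, $B_i$, $C_i$ and one for each neighbor of $C_i$ in the chain. Integral surgery on $C_i$ leaves a product with at least three boundary tori. Tying $K_i$ into $A_i$ or $B_i$ and doing integral surgery replaces the corresponding solid torus by the exterior of $K_i$. Thus $M(\bt)$ is a union of irreducible manifolds along incompressible tori. It is therefore Haken, and hence aspherical.
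\end{proof}

\begin{proposition}\label{prop:cgp}
For every $r\notin4\Z$ and every non-integral class $\omega$,
$$
\N_r(M(\bt),\omega)=\theta_0^{\,t_1+\dots+t_n}\;\N_r(M(\mathbf 0),\omega).
$$
\end{proposition}

\begin{proof}
Put $\beta_i=\omega(\mu(B_i))$. Both sides are continuous in $\omega$ by Sect.~\ref{ss:cgp}, so we may assume that every $\beta_i$ is non-integral. The components $A_i$, $B_i$, $C_i$ have degrees $-\beta_i$, $\beta_i$, $0$.

Let $W_i$ be a tubular neighborhood of $C_i$ which contains $A_i$ and misses the other components. Parametrize it by the framing of $C_i$, and slide $A_i$ over $C_i$ inside $W_i$. We get a two-component framed pattern in $W_i$ that does not depend on $\bt$. A meridian disk of $W_i$ meets each of its components once, and $\omega$ vanishes on the boundary of this disk. So the two components have degrees $-\beta_i$ and $\beta_i$, and the new presentation is computable.

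Expand the colors $\Omega$ in \eqref{eq:N}. The result is a linear combination of numbers $\FF'(\Gamma_P(\bt))$ with balanced patterns, and neither the patterns nor the coefficients depend on $\bt$. Now apply Proposition \ref{prop:chain}.
\end{proof}

\subsection{Their WRT invariants}
From now on, $K_1$ is a trefoil and $K_2,\dots,K_n$ are non-trivial knots with Conway polynomial $1$, for instance the Kinoshita--Terasaka knot. We put
$$
M_t=M(t,-t,0,\dots,0).
$$
To separate these manifolds we expand $\tau_r$ at the prime over $r$, a method that goes back to H.~Murakami \cite{HM}.

\begin{proposition}\label{prop:wrt}
Let $r=6m+1$ be a prime. Then $\tau_r(M_t)=\tau_r(M_{t'})$ if and only if $t\equiv t'\pmod r$.
\end{proposition}

\begin{proof}
The number $w=-q$ is a primitive $r$-th root of unity. Let $\pp=(w-1)\subset\Z[w]$, so that $\Z[w]/\pp=\mathbb F_r$. For odd $b$ we have
$$
[b]=\frac{w^b-w^{-b}}{w-w^{-1}}\equiv b\pmod\pp,\qquad q^{(b^2-1)/2}=w^{(b^2-1)/2},
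$$
and $[b]$ is a unit of $\Z[w]$ for $b\in\Lambda$.

For a knot $K$, define an element of $\Z[w][x]/(x^r-1)$ by
$$
f_K(x)=\sum_{k=0}^{(r-3)/2}c_k(K)\prod_{i=-k}^{k}\big(xw^i-x^{-1}w^{-i}\big)=\sum_{b\in\Z/r\Z}v_b(K)\,x^b .
$$
It changes sign under $x\mapsto x^{-1}$, so $v_{-b}=-v_b$. The products with $2k+1\geq r$ vanish at $x=w^a$. Hence \eqref{eq:habiro} gives $J_a(K)=f_K(w^a)/(w-w^{-1})$ for $a\in\Lambda$. Since $\Lambda$ represents the non-zero residues modulo $r$ up to sign, we get for $b\in\Lambda$
$$
\sum_{a\in\Lambda}[ab]\,J_a(K)=\sum_{a\in\Z/r\Z}\frac{(w^{ab}-w^{-ab})\,f_K(w^a)}{2(w-w^{-1})^2}=\kappa\,v_b(K),
$$
where $\kappa=-r/(w-w^{-1})^2$. By the rules of Sect.~\ref{ss:so3}, if $C_i$ has color $b_i$, then each of $A_i$ and $B_i$ contributes the factor $\kappa\,v_{b_i}(K_i)/[b_i]$ to \eqref{eq:tau}. Therefore $\tau_r(M_t)=\kappa^{2n}(\delta_+\delta_-)^{-n}\,\Sigma(t)$, where
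\begin{equation}
\Sigma(t)=\sum_{b_1,\dots,b_n\in\Lambda}w^{\,t(b_1^2-b_2^2)/2}\;
\prod_{i=1}^{n-1}\frac{[b_ib_{i+1}]}{[b_i][b_{i+1}]}\;\prod_{i=1}^n v_{b_i}(K_i)^2 .
\label{eq:Sigma}
\end{equation}
This element of $\Z[w]$ depends only on $t$ modulo $r$.

We next compute $v_b$ modulo $\pp$. In $\mathbb F_r[x]/(x^r-1)$, the element $z=x-x^{-1}$ satisfies $z^r=0$. So \eqref{eq:MMR} gives
\begin{equation}
\nabla_K(z)\,f_K(x)\equiv z\pmod\pp .
\label{eq:modp}
\end{equation}
For $i\geq2$ this says that $v_1(K_i)\equiv1$ and that $v_b(K_i)\equiv0$ for all other $b\in\Lambda$.

For the trefoil, $\nabla=x^2-1+x^{-2}$. Let $u_j\in\mathbb F_r$ be the class of $v_{2j+1}(K_1)$ for $0\leq j\leq3m$. Then $u_{3m}=0$ because $v_0=0$, and \eqref{eq:modp} gives
$$
u_1-2u_0=1,\qquad u_{j-1}-u_j+u_{j+1}=0\quad(1\leq j\leq3m-1).
$$
The recursion implies $u_{j+3}=-u_j$. Hence $u_0=0$ and $u_1=u_2=1$. Thus $u_j^2$ is $0$ if $3\mid j$ and is $1$ otherwise.

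Finally, $w^e-w^{e'}\equiv(e-e')(w-1)\pmod{\pp^2}$, and the first product in \eqref{eq:Sigma} is congruent to $1$ modulo $\pp$. Only $b_2=\dots=b_n=1$ contributes to the difference modulo $\pp^2$, and
$$
\Sigma(t)-\Sigma(t')\equiv(t-t')(w-1)\sum_{j=0}^{3m-1}2j(j+1)\,u_j^2\pmod{\pp^2}.
$$
In $\mathbb F_r$ we have $m=-1/6$, so the last sum equals
$$
4\sum_{i=0}^{m-1}(3i+2)^2=2m(6m^2+3m-1)=\frac49\neq0 .
$$
Hence $\Sigma(t)\neq\Sigma(t')$ if $t\not\equiv t'\pmod r$.
\end{proof}

\begin{theorem}\label{th:two}
For every $n\geq2$, the manifolds $M_t$ $(t\in\Z)$ are aspherical, have $H_1(M_t)=\Z^n$, and are mutually CGP-equivalent. Any two of them are distinguished by $\tau_r$ for all sufficiently large primes $r\equiv1\pmod6$.
\end{theorem}

\begin{proof}
The framings $t,-t,0,\dots,0$ have sum zero, so the invariants $\N_r$ agree by Proposition \ref{prop:cgp}. The invariants $\N_r^0$ vanish because $b_1>0$. The other assertions are Lemma \ref{lem:aspherical} and Proposition \ref{prop:wrt}.
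\end{proof}

\section{Relation between ADO invariants and the Jones polynomial}
\subsection{Links with the same ADO invariants}
Take $n=2$ and let $K_1$, $K_2$ be trivial. Then $\Gamma(t,-t)$ is an open chain $B_1\cup C_1\cup C_2\cup B_2$ of four unknots. Let $L_t$ be obtained by inserting the same Whitehead doubling pattern along $C_1$ and $C_2$. These two components become the $t$-twisted and the $(-t)$-twisted double of the unknot. The linking numbers and framings of $L_t$ do not depend on $t$, so the following statement holds for the framed and the unframed invariants alike.

\begin{theorem}\label{th:links}
The links $L_t$ $(t\geq0)$ are non-split and have pairwise different Jones polynomials. For every $r\geq2$ and every coloring by typical modules, $\FF'(L_t)$ does not depend on $t$.
\end{theorem}

\begin{proof}
The exterior of $L_t$ is a union along incompressible tori of two Whitehead link exteriors and two products of a pair of pants with a circle. So it is irreducible, and $L_t$ is non-split.

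The Whitehead pattern colored by $V_\alpha$ is the closure of an endomorphism of $V_\alpha\otimes V_\alpha^*$, which has degree zero. It is therefore balanced, and Proposition \ref{prop:chain} gives $\FF'(L_t)=\FF'(L_0)$.

Now let $q=A^2$ be an indeterminate. In the Kauffman bracket skein module of the solid torus, let $e_0$ be the empty link, $y$ the core, and $e_2=y^2-1$. Resolving the two crossings of the clasp shows that the pattern, up to mirror image, equals
$$
-q(q+q^{-1})+(1-q^{-2})\,y^2=-(q^2+q^{-2})\,e_0+(1-q^{-2})\,e_2 .
$$
A full twist fixes $e_0$ and multiplies $e_2$ by $q^4$, and a meridian multiplies $e_j$ by $-(q^{j+1}+q^{-j-1})$. So the bracket of $L_t$ is a Laurent polynomial independent of $t$ plus
$$
-(q^2+q^{-2})(1-q^{-2})(q+q^{-1})(q^3+q^{-3})\,[3]\;\big(q^{4t}+q^{-4t}\big).
$$
These expressions are pairwise different for $t\geq0$.
\end{proof}

\begin{remark}
The common value is zero for even $r$, but not for all $r$. Let $r$ be odd and color every component by $V_0$. Then $(V_0\otimes V_0^*)'=V_0$, and the clasp acts on this summand by a scalar $c$. Two applications of \eqref{eq:belts} give $\FF'(L_t)=c^2r^3$. In the same way, $c\,r^2$ is, up to a root of unity, the Kashaev invariant of the Whitehead chain with one clasp and two belts. By \cite{V} this is non-zero for all large odd $r$.
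\end{remark}

\subsection{Other Lie algebras}
Let $\mathfrak g$ be a simple Lie algebra with root lattice $Q$, weight lattice $P$ and Weyl vector $\rho$, where short roots have square length $2$. Let $\ell\geq3$ be odd, and prime to $3$ in type $G_2$, and put $\xi=\exp(2\pi\sqrt{-1}/\ell)$. The weight modules over the unrolled quantum group of $\mathfrak g$ at $\xi$ form a ribbon category with a modified trace on projective modules \cite{GP}. So $\FF'$ is defined for links colored by simple projective modules.

\begin{proposition}\label{prop:rank}
For all such $\mathfrak g$, $\ell$ and colors, $\FF'(L_t)$ does not depend on $t$.
\end{proposition}

\begin{proof}
Read ``typical'' as ``simple projective'' and ``degree zero'' as ``with weights in $Q$''. The proofs of Lemma \ref{lem:belt} and of \eqref{eq:belts} carry over, with the generators $E_i$, $F_i$, $H_i$ in place of $E$, $F$, $H$. To get Proposition \ref{prop:chain}, it remains to show that all simple projective modules with highest weight $\lambda\in Q$ have the same twist $\xi^{(\lambda,\lambda+2\rho)}$.

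Such a module is a quotient of the finite-dimensional Verma module of highest weight $\lambda$, and the quotient map splits. The Verma module is indecomposable, so it must be simple. Let $v$ be its highest weight vector. If $(\lambda,\alpha_i^\vee)\equiv k\pmod\ell$ for a simple coroot $\alpha_i^\vee$ and some $0\leq k\leq\ell-2$, then $F_i^{k+1}v$ is a non-zero singular vector, which is impossible. Hence $\lambda+\rho\in\ell P$. For two such weights $\lambda$ and $\lambda'$ we get
$$
(\lambda,\lambda+2\rho)-(\lambda',\lambda'+2\rho)=(\lambda-\lambda',\,\lambda+\lambda'+2\rho)\in(Q,\ell P)\subset\ell\Z,
$$
so the twists agree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADO}
Y. Akutsu, T. Deguchi, and T. Ohtsuki,
{\it Invariants of colored links,}
J. Knot Theory Ramifications {\bf 1} (1992), 161--184.

\bibitem{BG}
D. Bar-Natan and S. Garoufalidis,
{\it On the Melvin--Morton--Rozansky conjecture,}
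Invent. Math. {\bf 125} (1996), 103--133.

\bibitem{BH}
A. Beliakova and K. Hikami,
{\it Non-semisimple invariants and Habiro's series,}
Topology and Geometry, IRMA Lect. Math. Theor. Phys. {\bf 33}, Eur. Math. Soc., 2021, 161--174.

\bibitem{CKS}
Q. Chen, S. Kuppum, and P. Srinivasan,
{\it On the relation between the WRT invariant and the Hennings invariant,}
Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009), 151--163.

\bibitem{CGP1}
F. Costantino, N. Geer, and B. Patureau-Mirand,
{\it Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories,}
J. Topol. {\bf 7} (2014), 1005--1053.

\bibitem{CGP2}
F. Costantino, N. Geer, and B. Patureau-Mirand,
{\it Relations between Witten--Reshetikhin--Turaev and nonsemisimple $\mathfrak{sl}(2)$ 3-manifold invariants,}
Algebr. Geom. Topol. {\bf 15} (2015), 1363--1386.

\bibitem{CGP3}
F. Costantino, N. Geer, and B. Patureau-Mirand,
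{\it Some remarks on the unrolled quantum group of $\mathfrak{sl}(2)$,}
J. Pure Appl. Algebra {\bf 219} (2015), 3238--3262.

\bibitem{CGuP}
F. Costantino, S. Gukov, and P. Putrov,
{\it Non-semisimple TQFT's and BPS $q$-series,}
SIGMA {\bf 19} (2023), 010.

\bibitem{DGP}
M. De Renzi, N. Geer, and B. Patureau-Mirand,
{\it Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups,}
Algebr. Geom. Topol. {\bf 20} (2020), 3377--3422.

\bibitem{FGST}
B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov, and I. Yu. Tipunin,
{\it Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center,}
Commun. Math. Phys. {\bf 265} (2006), 47--93.

\bibitem{GP}
N. Geer and B. Patureau-Mirand,
{\it The trace on projective representations of quantum groups,}
Lett. Math. Phys. {\bf 108} (2018), 117--140.

\bibitem{GPT}
N. Geer, B. Patureau-Mirand, and V. Turaev,
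{\it Modified quantum dimensions and re-normalized link invariants,}
Compos. Math. {\bf 145} (2009), 196--212.

\bibitem{H}
K. Habiro,
{\it A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres,}
Invent. Math. {\bf 171} (2008), 1--81.

\bibitem{KM}
R. Kirby and P. Melvin,
{\it The 3-manifold invariants of Witten and Reshetikhin--Turaev for $sl(2,\C)$,}
Invent. Math. {\bf 105} (1991), 473--545.

\bibitem{HM}
H. Murakami,
{\it Quantum $SO(3)$-invariants dominate the $SU(2)$-invariant of Casson and Walker,}
Math. Proc. Cambridge Philos. Soc. {\bf 117} (1995), 237--249.

\bibitem{RT}
N. Reshetikhin and V. G. Turaev,
{\it Invariants of 3-manifolds via link polynomials and quantum groups,}
Invent. Math. {\bf 103} (1991), 547--597.

\bibitem{V}
R. van der Veen,
{\it Proof of the volume conjecture for Whitehead chains,}
Acta Math. Vietnam. {\bf 33} (2008), 421--431.

\bibitem{W}
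S. Willetts,
{\it A unification of the ADO and colored Jones polynomials of a knot,}
Quantum Topol. {\bf 13} (2022), 137--181.

\end{thebibliography}
\end{document}
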